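\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\en}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\title{Fraenkel's Conjecture for Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fraenkel's conjecture, recently proved by Tan and Zhang, describes the
partitions of the integers into \(m\ge3\) Beatty sequences with distinct
moduli.

We extend this theorem from partitions to packings.  Suppose that the
sequences are pairwise disjoint and that the set they leave uncovered has
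smaller density than each of them.  We prove that their densities are
\(d,2d,\ldots,2^{m-1}d\), divided by \(2^md-1\), for some positive integer
\(d\).  Each \(d\) occurs for exactly one packing up to translation, and
\(d=1\) is Fraenkel's partition.  The bound on the uncovered set is
optimal: at equality there is a continuum of examples.

The proof attaches to a packing a positive definite circulant matrix whose
determinant is known exactly.  If all densities are below \(1/3\), a
minimal counterexample makes the pivots of this matrix too small.  The
argument needs no computer verification.

As a consequence, we determine the distinct letter densities of infinite
words in which every letter except possibly the rarest is balanced.
\end{abstract}

\section{Introduction and main result}

Beatty sequences with distinct moduli can rarely fill the integers exactly.
This paper asks how nearly they can do so.  The answer is again discrete:
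Fraenkel's partition is the first term of a single sequence of packings, and
there are no others until the uncovered set is as dense as the sparsest
member.

For \(\alpha>1\) and \(\beta\in\mathbb R\), the \emph{Beatty set} of modulus
\(\alpha\) and density \(1/\alpha\) is
\[
 S(\alpha,\beta)=\{\lfloor n\alpha+\beta\rfloor:n\in\Z\}.
\]
A \emph{packing} is a finite family \(B_1,\ldots,B_m\) of pairwise disjoint
Beatty sets.  We write \(\rho_i\) for the density of \(B_i\).  The uncovered
integers are called \emph{holes}, and their density is
\(\eps=1-\rho_1-\cdots-\rho_m\).

Fraenkel's conjecture~\cite{Fraenkel1973}, in the form recorded by Erd\H{o}s
and Graham~\cite[p.~19]{ErdosGraham1980}, states that if \(m\ge3\),
\(\rho_1<\cdots<\rho_m\), and \(\eps=0\), then \(\rho_i=2^{i-1}/(2^m-1)\).
Graham~\cite{Graham1973} reduced it to rational moduli.
Tijdeman~\cite{Tijdeman2000} settled \(m\le6\), and Bar\'at and
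Varj\'u~\cite{BaratVarju2003} settled \(m=7\).  Tan and
Zhang~\cite[Theorem~1.1]{TanZhang2026} proved it for all \(m\), using the
Fourier method of Graham and O'Bryant~\cite{GrahamOBryant2005} and three
computer verifications.

Less is known when holes are allowed.  For distinct integer moduli, the
classical root-of-unity argument of Mirsky and Newman gives
\(\eps\ge\rho_1\).  Disjoint pairs with rational moduli are described by a
criterion of Morikawa~\cite{Morikawa1985,Simpson2004}.  Hildebrand, Li, Li,
and Xie~\cite{HildebrandEtAl} study a different relaxation, in which the
partition stays exact and its members are perturbed.  Our result classifies
all packings with distinct moduli that beat the Mirsky--Newman bound.

\begin{theorem}[Fraenkel's conjecture for packings]\label{thm:main}
Let \(m\ge3\), and let \(B_1,\ldots,B_m\) be a packing with
\[
 \eps<\rho_1<\rho_2<\cdots<\rho_m.
\]
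Then there is an integer \(d\ge1\) such that
\begin{equation}\label{eq:main}
 \rho_i=\frac{2^{i-1}d}{2^md-1}\quad(1\le i\le m),
 \qquad \eps=\frac{d-1}{2^md-1}.
\end{equation}
The same holds for \(m=2\) if \(\eps>0\).  Conversely, for all \(m\ge2\) and
\(d\ge1\) there is a packing with the densities \eqref{eq:main}, and it is
unique up to translation.
\end{theorem}

No structure is assumed of the holes.  The case \(\eps=0\) is the theorem of
Tan and Zhang.  For \(m=d=3\), the packing consists of the residue classes
\[
 \{3,11,19\},\qquad\{1,5,9,13,17,21\},\qquad\{0,2,4,\ldots,22\}
\]
modulo \(23\), and the holes are the classes \(7\) and \(15\).  In general
the values of \(\eps/\rho_1\) below one are exactly
\(0,\frac12,\frac23,\frac34,\ldots\).  In particular, two or more disjoint
Beatty sets with distinct moduli satisfy either \(\eps=0\) or
\(\eps\ge\rho_1/2\).

The inequality \(\eps<\rho_1\) cannot be weakened.  For any
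\(\sigma\in(0,1/2)\), take complementary Beatty sets of densities \(\sigma\)
and \(1-\sigma\).  Replace the first by its subsequences with indices
\(n\equiv2^{j-1}\pmod{2^j}\), for \(1\le j\le m-1\).  This gives a continuum
of packings with \(m\) distinct moduli and \(\eps=\rho_1\).

The main step is a density bound, which extends the one-third theorem of
\cite[Theorem~1.2]{TanZhang2026}.

\begin{theorem}[One-third theorem for packings]\label{thm:third}
Every packing with \(\rho_1<\cdots<\rho_m<1/3\) satisfies \(\eps\ge\rho_1\).
\end{theorem}

Theorem~\ref{thm:main} also has a formulation for words.  A letter of an
infinite word is \emph{balanced} if its counts in factors of equal length
never differ by more than one.  The classification in
\cite[Corollary~1.3]{TanZhang2026} requires this of every letter.  We can
drop the requirement for the rarest one.

\begin{corollary}[Words with one unrestricted letter]\label{cor:words}
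Let \(m\ge2\) and \(0<\eps<\rho_1<\cdots<\rho_m\).  There is a one-sided
infinite word on \(\{0,1,\ldots,m\}\), with respective letter densities
\(\eps,\rho_1,\ldots,\rho_m\) and with the letters \(1,\ldots,m\) balanced,
if and only if \eqref{eq:main} holds for some integer \(d\ge2\).
\end{corollary}

\subsection{Outline of the proof}

We use three known results: the Morikawa--Simpson criterion, Tijdeman's
deletion lemma, and Fraenkel's conjecture for three sequences.  The plan of
finding a member of density at least \(1/3\) and deleting it is due to
Tijdeman~\cite{TijdemanBalanced2000}, and was carried out for partitions
in~\cite{TanZhang2026}.  We do not use the main theorem of that paper or its
inverse-sine estimates.

Packings admit an induction that partitions do not: the sparsest member may
be added to the holes.  A minimal counterexample to Theorem~\ref{thm:third}
therefore satisfies \(\eps<\rho_1<\rho_2\le\eps+\rho_1\).  To exclude this,
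we form a polynomial \(P\) with one binomial factor for each member and one
linear factor for each hole in a period \(q\).  Its zeros interlace the
\(q\)-th roots of unity.  At those roots \(P\) is positive, has arithmetic
mean \(2\), and has geometric mean greater than one.  On the other hand, the
inequalities above constrain the low coefficients of \(P\) enough to force a
smaller geometric mean than the true one.

Products of this kind are familiar from covers by arithmetic
progressions~\cite{Sun1995}.  The link between interlacing and positive
weights, and the recursion for Toeplitz pivots, are classical parts of the
theory of orthogonal polynomials on the unit circle~\cite{Simon2005}.  We
prove the few facts that we need.

Sections~\ref{sec:rational} and~\ref{sec:pairs} contain the preliminaries.
Section~\ref{sec:reduction} reduces Theorem~\ref{thm:third} to a determinant
bound, which is proved in Sections~\ref{sec:pivots}--\ref{sec:equal}.
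Section~\ref{sec:induction} deduces Theorem~\ref{thm:main}; it can be read
directly after Section~\ref{sec:pairs}.

\section{Rational normalization}\label{sec:rational}

Call a list of positive densities \(\rho_1,\ldots,\rho_m\) \emph{admissible}
if it satisfies the hypotheses of Theorem~\ref{thm:main}: we have \(m\ge2\)
and \(0\le\eps<\rho_1<\cdots<\rho_m\), with \(\eps>0\) when \(m=2\).  No two
densities in an admissible list sum to one.  We will use the description
\begin{equation}\label{eq:arc}
 x\in S(1/\rho,\beta)\quad\Longleftrightarrow\quad\{\rho(\beta-x)\}<\rho,
\end{equation}
where braces denote the fractional part.  Put \(\ee(x)=\exp(2\pi ix)\).
The next lemma adapts Graham's rationality theorem~\cite{Graham1973} to
packings.

\begin{lemma}[Rationality]\label{lem:rational}
Let \(B_1,\ldots,B_m\) be Beatty sets with admissible densities, and suppose
that every sufficiently large integer lies in at most one of them.  Then all
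the densities are rational, and the sets are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose that some density is irrational.  Among the indices of irrational
densities, write \(j\preceq k\) if \(\rho_k\in\Z\rho_j+\Z\).  If
\(j\preceq k\preceq j\), then \(\rho_j\equiv\pm\rho_k\pmod1\), so \(j=k\) by
admissibility.  Thus \(\preceq\) is a partial order.  Choose a minimal index
\(k\).  Then \(\rho_k\notin\Z\rho_j+\Z\) for every \(j\ne k\), whether
\(\rho_j\) is rational or not.

Take means over the positive integers \(x\).  By \eqref{eq:arc} and Weyl's
theorem, the mean of \(\mathbf1_{B_j}(x)\ee(\rho_kx)\) vanishes for
\(j\ne k\), and has modulus \(\sin(\pi\rho_k)/\pi\) for \(j=k\).  Let \(H\)
be the set of holes.  It follows that, for a suitable real \(\phi\) and
\(f(x)=\cos(2\pi\rho_kx+\phi)\), the mean of \(\mathbf1_Hf\) is
\(\sin(\pi\rho_k)/\pi\).  However,
\[
 \mathbf1_Hf\le\mathbf1_H\cos\pi\eps+\max\{f-\cos\pi\eps,0\},
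\]
and by equidistribution the right side has mean \(\sin(\pi\eps)/\pi\).  This
is impossible because \(\eps<\rho_k<1-\eps\).

The sets therefore have a common period, so disjointness on a half-line
implies disjointness.
\end{proof}

For a packing with rational densities, we fix a common denominator \(q\) and
write
\[
 \rho_i=\frac{p_i}q,\qquad \eps=\frac hq,\qquad g_i=\gcd(p_i,q).
\]
The packing has period \(q\), and each period contains \(h\) holes.

\section{Disjoint pairs and deletion}\label{sec:pairs}

We quote the necessity half of Morikawa's criterion
\cite[Theorem~1]{Morikawa1985}; see also \cite[Theorem~8]{Simpson2004}.

\begin{theorem}[Morikawa--Simpson]\label{thm:morikawa}
Let two disjoint Beatty sets have densities \(\delta x/A\) and
\(\delta x'/A'\), both in lowest terms, where \(\gcd(x,x')=1\).  Then there
are positive integers \(k_0,\ell_0\) with
\[
 k_0x+\ell_0x'+2xx'(\delta-1)=\gcd(A,A').
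\]
\end{theorem}

Call the two densities \(\sigma<\tau\), put \(G=\gcd(A,A')\), and multiply
the identity by \(\delta/G\).  With \(k=k_0A/G\), \(\ell=\ell_0A'/G\),
\(\mu=xA'/G\), and \(\nu=x'A/G\), we obtain positive integers satisfying
\begin{equation}\label{eq:pair}
 k\sigma+\ell\tau+2(\delta-1)\nu\sigma=\delta,
 \qquad \nu\sigma=\mu\tau,\qquad \mu<\nu.
\end{equation}

\begin{lemma}[Two disjoint sets]\label{lem:pair}
Let two disjoint Beatty sets have rational densities \(\sigma<\tau\).
\begin{enumerate}
\item[(i)] If \(\tau<1/n\) for a positive integer \(n\), then
\(\sigma<1/(n+1)\).
\item[(ii)] If \(0<1-\sigma-\tau<\sigma\), then \(\tau=2\sigma\) and
\(1-\sigma-\tau=(1-1/\delta)\sigma\) for an integer \(\delta\ge2\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that \(1/(n+1)\le\sigma<\tau<1/n\).  If \(\delta=1\), then
\eqref{eq:pair} gives \(n<k+\ell<n+1\), which is absurd.  If \(\delta\ge2\),
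it gives \(\nu\sigma<1\), so \(\nu\le n\).  Then
\(\sigma=\mu\tau/\nu\le(1-1/n)\tau<1/(n+1)\), a contradiction.

(ii) By \eqref{eq:pair},
\[
 \delta(1-\sigma-\tau)=(k-1)\sigma+(\ell-1)\tau
 +(\delta-1)\bigl((\nu-1)\sigma+(\mu-1)\tau\bigr).
\]
The left side lies strictly between \(0\) and \(\delta\sigma\), and the last
term is at least \((\delta-1)\sigma\).  Hence \(k=\ell=1\) and
\(\delta\ge2\).  Now \((\delta-1)(\nu-1)<\delta\) forces \(\nu=2\) and
\(\mu=1\).
\end{proof}

To \emph{delete} a set from \(\Z\) is to remove its elements and renumber the
remaining integers consecutively.  We use two facts, in the form proved in
\cite[Lemmas~3.1 and~8.1]{TanZhang2026}.  The first is Tijdeman's
lemma~\cite[Lemma~3]{Tijdeman2000}: if finitely many Beatty sets, with
repeated moduli allowed, partition \(\Z\), and one of density at least
\(1/3\) is deleted, then the others remain balanced.  The second is that a
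nonempty proper subset of \(\Z\) which is periodic and balanced is a Beatty
set.

\begin{lemma}[Deletion in a packing]\label{lem:deletion}
Let \(B_1,\ldots,B_m\) be a packing with rational densities, where \(m\ge3\)
and \(\rho_m\ge1/3\).  Deleting \(B_m\) turns \(B_1,\ldots,B_{m-1}\) into a
packing, and divides each of \(\eps,\rho_1,\ldots,\rho_{m-1}\) by
\(1-\rho_m\).
\end{lemma}

\begin{proof}
Complete the packing to a partition by adjoining the \(h\) uncovered residue
classes modulo \(q\), and apply the two facts above.  After deletion the
period is \(q-p_m\), and each period contains \(p_i\) elements of the
\(i\)-th set.
\end{proof}

\section{Reduction to a determinant bound}\label{sec:reduction}

Let \(\Omega_q\) be the group of \(q\)-th roots of unity.  A positive
function \(F\) on \(\Omega_q\) defines a linear functional on Laurent
polynomials,
\begin{equation}\label{eq:L}
 L(f)=\frac1q\sum_{\zeta\in\Omega_q}F(\zeta)f(\bar\zeta).
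\end{equation}
We regard \(z\) as a variable on the unit circle, so that \(\bar z=z^{-1}\)
and \(L(\bar f)=\overline{L(f)}\).  A polynomial
\(Q=\sum_{j=0}^hQ_jz^j\) with \(Q_0=1\) is \emph{self-inversive of degree}
\(h\) if
\[
 Q_{h-j}=Q_h\overline{Q_j}\qquad(0\le j\le h).
\]
In that case \(|Q_h|=1\).  Every product of \(h\) factors \(1-\omega z\) with
\(|\omega|=1\) has this property.

\begin{proposition}[The polynomial of a packing]\label{prop:polynomial}
For every packing with rational densities there are a self-inversive
polynomial \(Q\) of degree \(h\) and numbers \(\xi_i\) of modulus one such
that
\[
 P(z)=Q(z)\prod_{i=1}^m(1+\xi_iz^{p_i})
\]
is monic of degree \(q\), is positive on \(\Omega_q\), and satisfies
\begin{equation}\label{eq:product}
 \prod_{\zeta\in\Omega_q}P(\zeta)=2^{h+g_1+\cdots+g_m}.
\end{equation}
\end{proposition}

\begin{proof}
\noindent\emph{Centering the shifts.}
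Write \(B_i=S(q/p_i,\beta_i)\) and \(a_i=p_i/g_i\).  The numbers \(nq/p_i\)
are multiples of \(1/a_i\).  Hence \(B_i\) does not change if we move
\(\beta_i\) to the midpoint of the interval \([j/a_i,(j+1)/a_i)\) containing
it.  In each period, the fractional parts of the points \(nq/p_i+\beta_i\)
then take each of the values
\begin{equation}\label{eq:fractional}
 \frac1{2a_i},\ \frac3{2a_i},\ \ldots,\ \frac{2a_i-1}{2a_i}
\end{equation}
exactly \(g_i\) times.  To these points adjoin \(x+\frac12\) for every hole
\(x\).  By disjointness, every interval \((x,x+1)\) with \(x\in\Z\) now
contains exactly one point \(\lambda_x\).  The fractional parts of
\(\lambda_0,\ldots,\lambda_{q-1}\) have mean \(\frac12\).  Define
\[
 P(z)=\prod_{x=0}^{q-1}\bigl(1-z\,\ee(-\lambda_x/q)\bigr).
\]
The factors coming from \(B_i\) multiply to
\(1-z^{p_i}\ee(-p_i\beta_i/q)\), and those coming from the holes give \(Q\).
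Since \(\sum_x\lambda_x=q^2/2\), the leading coefficient is
\((-1)^q\ee(-q/2)=1\).

\smallskip
\noindent\emph{Positivity.}
Fix \(j\in\Z\) and put \(\vartheta_x=\{(\lambda_x-j)/q\}\in(0,1)\).  The
integer parts of the numbers \(q\vartheta_x\) are \(0,\ldots,q-1\) in some
order, so \(\sum_x\vartheta_x=q/2\).  Therefore
\[
 P(\ee(j/q))
 =\prod_x2\sin(\pi\vartheta_x)\,\ee\!\left(\frac14-\frac{\vartheta_x}2\right)
 =\prod_x2\sin(\pi\vartheta_x)>0.
\]

\smallskip
\noindent\emph{The product.}
We have \(\prod_\zeta P(\zeta)=\prod_x(1-\ee(-\lambda_x))\).  Each hole
contributes a factor \(2\).  Each block \eqref{eq:fractional} also
contributes \(2\), since the corresponding numbers \(\ee(-\lambda_x)\) are
the roots of \(z^{a_i}+1\).
\end{proof}

If \(F=P\) in \eqref{eq:L}, then \(L(1)=2\), and \(L(z^j)\) is the
coefficient of \(z^j\) in \(P\) for \(0<j<q\).  The following theorem
concerns only these moments.

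\begin{theorem}[Determinant bound]\label{thm:det}
Let \(h,s,p,q\) be integers with
\[
 0<h<s<p\le h+s,\qquad q>5p,
\]
and put \(g=\gcd(h,s,p,q)\).  Let \(Q\) be self-inversive of degree \(h\),
and let \(|\xi|=|\xi'|=1\).  Suppose that \(F\) is positive on \(\Omega_q\),
that \(L(1)=2\), and that for \(1\le j\le p\) the moment \(L(z^j)\) is the
coefficient of \(z^j\) in \(Q(z)(1+\xi z^s+\xi'z^p)\).  Then
\[
 \prod_{\zeta\in\Omega_q}F(\zeta)<2^{h+2g}.
\]
\end{theorem}

\begin{corollary}\label{cor:third}
Theorem~\ref{thm:det} implies Theorem~\ref{thm:third}.
\end{corollary}

\begin{proof}
Take a packing with \(\eps<\rho_1<\cdots<\rho_m<1/3\) and with \(m\) minimal.
The \(m+1\) numbers sum to one, so \(m\ge3\), and they are rational by
Lemma~\ref{lem:rational}.  Lemma~\ref{lem:pair}(i) gives \(\rho_{m-1}<1/4\)
and \(\rho_{m-2}<1/5\).  Since \(\frac13+\frac14+\frac15+\frac15<1\), we must
have \(m\ge4\).  Hence \(\rho_2<1/5\).

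By minimality, the packing \(B_2,\ldots,B_m\) satisfies
\(\eps+\rho_1\ge\rho_2\).  In particular \(\eps>0\).  Since \(p_i>p_2\) for
\(i\ge3\), Theorem~\ref{thm:det} applies to \(F=P\) with \(s=p_1\) and
\(p=p_2\).  As \(g\) divides both \(g_1\) and \(g_2\), its conclusion
contradicts \eqref{eq:product}.
\end{proof}

\section{Pivots and moment relations}\label{sec:pivots}

Until the end of Section~\ref{sec:equal} we assume the hypotheses of
Theorem~\ref{thm:det}.

We first remove a common factor.  Let \(k=\gcd(h,s,p)\), so that
\(g=\gcd(k,q)\).  For \(\omega\in\Omega_{q/g}\), let \(F^*(\omega)\) be the
mean of \(F\) over the \(g\) solutions \(\zeta\in\Omega_q\) of
\(\zeta^k=\omega\).  The \(j\)-th moment of \(F^*\) is \(L(z^{jk})\).  Thus
\(F^*\) satisfies the hypotheses with the data \(h/k,s/k,p/k,q/g\) and the
polynomial \(\sum_jQ_{jk}z^j\).  If the theorem holds for \(F^*\), then the
arithmetic--geometric mean inequality gives
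\[
 \prod F\le\Bigl(\prod F^*\Bigr)^g<2^{g(h/k+2)}\le2^{h+2g}.
\]
We may therefore assume that \(\gcd(h,s,p)=1\), and it is enough to prove
\begin{equation}\label{eq:goal}
 \Lambda:=\sum_{\zeta\in\Omega_q}\log F(\zeta)-h\log2\le\log2.
\end{equation}

\subsection{The moment relations}

Put \(t=s-h\) and \(t'=p-s\), so that \(p=h+t+t'\) and \(t'\le h\).  By a
\emph{monomial} we mean an expression \(\theta z^j\) with \(|\theta|=1\) and
\(j\in\Z\).  Define three monomials by
\[
 w=\overline{Q_h}\,z^h,\qquad u=Q_h\overline\xi\,z^t,\qquad
 v=-\xi\overline{\xi'}\,z^{t'}.
\]
Then \(wu=\overline\xi z^s\) and \(wuv=-\overline{\xi'}z^p\).  Reading off
the coefficients of \(Q(z)(1+\xi z^s+\xi'z^p)\) gives
\begin{equation}\label{eq:moments}
 L(1)=2,\qquad L(w)=L(wu)=1,\qquad L(wuv)=L(v)-1,
\end{equation}
and, for every monomial \(M\),
\begin{equation}\label{eq:relations}
 \begin{aligned}
 L(w/M)&=\overline{L(M)}&&\text{if }0<\deg M<h,\\
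 L(M)&=0&&\text{if }h<\deg M<s,\\
 L(wuM)&=L(M)&&\text{if }0<\deg M<t'.
 \end{aligned}
\end{equation}
The first of these is the self-inversive property.  We abbreviate
\begin{equation}\label{eq:unknowns}
 \begin{aligned}
 a&=\re L(u),& y&=\re L(v),& c&=\re L(uv),\\
 b&=\re L(wu/v),\quad& y'&=\re L(w/v),\quad& c'&=\re L(w/(uv)).
 \end{aligned}
\end{equation}

For a polynomial \(T\), put \(\en T=\frac12L(|T|^2)\).  If
\(T=\sum_ix_iM_i\) with real coefficients \(x_i\) and monomials \(M_i\),
whose degrees need not be distinct, then
\begin{equation}\label{eq:expand}
 \en T=\sum_ix_i^2+\sum_{i<j}x_ix_j\re L(M_j/M_i).
\end{equation}
The evaluations below come from this expansion and the relations
\eqref{eq:moments}--\eqref{eq:relations}.  Decimals in equalities are exact,
and decimals in inequalities have been rounded in the safe direction.

\subsection{The pivots}

For \(0\le n<q\), define the \(n\)-th \emph{pivot}
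\[
 E_n=\min\{2\en T:T(0)=1,\ \deg T\le n\}.
\]
Thus \(2=E_0\ge E_1\ge\cdots\ge E_{q-1}>0\).

\begin{lemma}[Product formula and recursion]\label{lem:pivots}
We have \(\prod_\zeta F(\zeta)=\prod_{n=0}^{q-1}E_n\).  Moreover, let \(R\)
be a polynomial of degree \(n\), where \(1\le n<q\), with \(R(0)=1\) and with
leading coefficient of modulus one.  Then
\begin{equation}\label{eq:recursion}
 E_n\le2(1-x)\en R+x^2E_{n-1}\qquad(0\le x\le1).
\end{equation}
\end{lemma}

\begin{proof}
Use the inner product \(L(f_1\overline{f_2})\), for which multiplication by
\(z\) is an isometry.  Let \(D_n\) be the Gram determinant of \(n\)
consecutive powers of \(z\), with \(D_0=1\).  Then \(E_n=D_{n+1}/D_n\).  The
Gram matrix of size \(q\) is circulant with eigenvalues \(F(\zeta)\), which
gives the product formula.

Let \(f_0\) and \(f_n\) be the components of \(1\) and \(z^n\) orthogonal to
\(z,\ldots,z^{n-1}\).  The norm-preserving map \(f\mapsto z^n\bar f\) shows
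that \(\|f_0\|^2=\|f_n\|^2=E_{n-1}\).  If \(\theta\) is the leading
coefficient of \(R\), then \(\|f_0+\theta f_n\|^2\le2\en R\).  Finally,
\[
 E_n\le\|f_0+(1-x)\theta f_n\|^2
 =(1-x)\|f_0+\theta f_n\|^2+x^2E_{n-1}.\qedhere
\]
\end{proof}

By \eqref{eq:moments}, \(\en{1-w}=\en{1-wu}=1\).  Taking \(x=\frac12\) and
\(x=\frac23\) in \eqref{eq:recursion} gives
\begin{equation}\label{eq:first-pivots}
 E_h\le1+\tfrac14E_{h-1}\le\tfrac32,\qquad
 E_s\le\tfrac23+\tfrac49E_h\le\tfrac43.
\end{equation}
There are more than \(4p\) pivots of index at least \(p\).  Hence, if
\(E_p\le1\), then
\begin{equation}\label{eq:crude}
 \Lambda\le t\log\tfrac32+t'\log\tfrac43+4p\log E_p.
\end{equation}
A large moment of low degree improves this estimate.

\begin{lemma}[Gain from a low moment]\label{lem:gain}
Suppose that \(E_p\le1\), and let \(r=|L(z^j)|\), where \(0<j<h\).  Then
\[
 \Lambda\le-(h-j)\frac{r^2}4+t\Bigl(\log\frac32-\frac{r^2}{12}\Bigr)
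 +t'\log E_s+4p\log E_p,
 \qquad \log E_s\le\log\frac43-\frac{r^2}{24}.
\]
\end{lemma}

\begin{proof}
Minimizing over \(T=1+\lambda z^j\) gives \(E_j\le2(1-r^2/4)\).  By
\eqref{eq:first-pivots}, it follows that \(E_h\le\frac32(1-r^2/12)\) and
\(E_s\le\frac43(1-r^2/24)\).  Now use the product formula, the monotonicity
of the pivots, and \(\log(1-x)\le-x\).
\end{proof}

If \(E_p\le0.9\), then \eqref{eq:crude} gives
\(\Lambda\le p\log(1.5\cdot0.9^4)<0\).  We therefore assume from now on that
\(E_p>0.9\).  This implies
\begin{equation}\label{eq:apriori}
 |L(z^j)|\le\tfrac32\quad(0<|j|\le p),\qquad
 |1-L(u)|\le\tfrac32\quad\text{if }t<h.
\end{equation}
Indeed, \(E_j\le2-|L(z^j)|^2/2\) for \(j>0\), and \(2-\frac98<0.9\).  For the
second bound, note that \(L(|1-w|^2)=2\) and, when \(t<h\),
\(L(u|1-w|^2)=L(u)-1\).  Minimizing over \(T=(1-w)(1+\lambda u)\) then gives
\(E_s\le2-|1-L(u)|^2/2\).

\section{Unequal gaps: \texorpdfstring{\(t'\ne t\)}{t' != t}}
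\label{sec:unequal}

The argument now depends on the two gaps between the degrees \(h<s<p\).  If
the second gap is the smaller, a vanishing moment settles the matter.  If it
is the larger, one moment occurs in three places, and a single test
polynomial is enough.

\begin{proposition}\label{prop:unequal}
If \(t'\ne t\), then \(\Lambda<0\).
\end{proposition}

\begin{proof}
\noindent\emph{The case \(t'<t\).}
The degree of \(wu/v\) lies strictly between \(h\) and \(s\), so \(b=0\).
Hence
\[
 \en{1-\tfrac12v-\tfrac12wu+wuv}=\tfrac12+\tfrac14b=\tfrac12.
\]
With \(x=\frac12\), the recursion gives \(E_p\le\frac12+\frac13<0.9\), a case
already covered.

\smallskip
\noindent\emph{The case \(t<t'\): the pivot at \(p\).}
Now \(t<h\), and \(v/u\) has degree strictly between \(0\) and \(t'\).  By
\eqref{eq:relations},
\[
 \re L(w/u)=a,\qquad \re L(v/u)=\re L(wv)=b.
\]
Put \(r=|L(v/u)|=|L(wu/v)|\le\frac32\), and take
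\[
 T=360-72v+25uv-60w-180wu-60wv+125wuv.
\]
In the expansion \eqref{eq:expand}, the squares sum to \(190634\), and the
coefficients of the remaining terms are
\[
 \begin{array}{c@{\qquad}l}
 1&-21600+4320+3125-64800-9000-45000,\\
 a&-1800-1500+10800-7500,\\
 b&-21600+12960+10800,\\
 y,\ y'&-25920+3600-22500+45000,\qquad 4320-4500,\\
 c,\ c'&9000-7500,\qquad -1500.
 \end{array}
\]
Thus
\[
 \en T=57679+2160b+180(y-y')+1500(c-c').
\]
We claim that \(|y-y'|\le1\) and \(|c-c'|\le\frac32\).  Suppose first that
\(t'<h\), so that \(y=y'\) and \(t+t'<s\).  If \(t+t'<h\), then \(c=c'\).  If
\(t+t'=h\), then \(uv\) is a constant multiple of \(w\), so \(c'=2c\) and
\(|c|\le1\).  If \(t+t'>h\), then \(c=0\), and \eqref{eq:apriori} bounds
\(c'\).  Suppose next that \(t'=h\), and write \(v=\theta w\).  Then
\(y-y'=-\re\theta\) and \(c-c'=\re\bigl(\theta(1-L(u))\bigr)\), so
\eqref{eq:apriori} applies again.  This proves the claim, and consequently
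\[
 E_p\le\frac{2\en T}{360^2}\le0.928+\frac r{30}<1.
\]

\smallskip
\noindent\emph{The case \(t<t'\): the product.}
The degrees of \(v/u\) and \(wu/v\) are positive and sum to \(h\).  We can
therefore apply Lemma~\ref{lem:gain} with some \(j\le h/2\), which gives
\[
 \Lambda\le t\Bigl(\log\frac32-\frac{r^2}{12}\Bigr)
 +t'\Bigl(\log\frac43-\frac{r^2}{24}\Bigr)
 +h\Bigl(-\frac{r^2}8\Bigr)+4p\log E_p.
\]
The three expressions in parentheses are in decreasing order, while
\(t\le t'\le h\) and \(t+t'+h=p\).  Chebyshev's sum inequality yields
\[
 \frac{3\Lambda}p\le\log2-\frac{r^2}4+12\log\Bigl(0.928+\frac r{30}\Bigr)
 \le0.6932-0.8964+0.432r-\frac{r^2}4.
\]
The right side is at most \(-0.2032+0.432^2<0\).
\end{proof}

\section{Equal gaps: \texorpdfstring{\(t'=t\)}{t' = t}}\label{sec:equal}

When \(t'=t\), the quotient \(\eta=v/u\) is a constant of modulus one, and
the relations used above change.  We now have
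\[
 b=\re\eta\le1,\qquad \re L(v/u)=2b,\qquad \re L(wv)=\re L(wv/u)=b.
\]
Also \(h\ge t\), \(p=h+2t\), and \(\gcd(h,t)=1\).  If \(t=1\), then by
\eqref{eq:crude} the bound \(E_p\le1\) already proves \eqref{eq:goal}.  If
\(t>1\), we need a definite margin, but then \(h/t\) is not an integer.

\subsection{The endpoint \texorpdfstring{\(h=t\)}{h = t}}

\begin{lemma}\label{lem:endpoint}
If \(h=t=t'\), then \(E_p\le1\).
\end{lemma}

\begin{proof}
Here \(|L(v)|=1\), so \(|\eta-2L(v)|\ge1\).  For complex \(\lambda\), put
\(R=1-(\frac12+\lambda)v-(\frac12+\bar\lambda)wu+wuv\).  By
\eqref{eq:moments},
\[
 \en R=\tfrac12+2|\lambda|^2
 +\re\bigl(\tfrac14\eta+\lambda(\eta-2L(v))+\lambda^2\eta\bigr).
\]
Choose \(|\lambda|=\frac16\) so that \(\lambda(\eta-2L(v))\) is negative.
Then \(\en R\le\frac34-\frac16+\frac1{12}=\frac23\).  With \(x=\frac12\),
the recursion gives \(E_p\le\frac23+\frac13\).
\end{proof}

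\subsection{Test polynomials for \texorpdfstring{\(h>t\)}{h > t}}

Assume \(h>t\), so that \(\re L(w/u)=a\) and \(y'=y\).  Put
\(r=|L(z^t)|\).  By \eqref{eq:apriori},
\[
 |a|,|y|\le r\le\tfrac32,\qquad |c|\le\tfrac32.
\]
We combine two polynomials with constant term one.  The first, \(R\), has
degree \(p\) and is used in the recursion.  The second, \(T\), has degree
\(s\), so that \(E_{p-1}\le E_s\le2\en T\).  With \(x=\frac23\), we obtain
\begin{equation}\label{eq:Z}
 E_p\le Z(R,T):=\tfrac29\bigl(3\en R+4\en T\bigr).
\end{equation}

For real \(\alpha,\beta,\kappa\) and \(\sigma=\alpha+\beta\), let
\[
 R=1-\alpha u-\beta v-\kappa uv-\kappa w-\beta wu-\alpha wv+wuv.
\]
Expansion gives
\begin{align*}
 \en R={}&1-2\sigma+3\sigma^2-2\kappa+2\kappa^2
 -(\alpha^2+\beta^2+4\alpha\beta-2\alpha)(1-b)\\
 &+(2\kappa\sigma-2\alpha)a+(1-2\beta+2\kappa\sigma)y-2\kappa c+\kappa^2c'.
\end{align*}
Table~\ref{tab:tests} lists three choices of the parameters.  Each satisfies
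\(\alpha^2+\beta^2+4\alpha\beta>2\alpha\), so the term containing \(1-b\) may
be dropped.

The table also lists four choices of \(T\), with the ranges in which they are
used.  Their evaluation needs the following consequences of
\eqref{eq:moments}--\eqref{eq:relations}.
\begin{itemize}
\item If \(t<h<2t\), then \(uv\) and \(w^2/v\) have degrees strictly between
\(h\) and \(s\), so \(c=0\) and \(L(w^2/v)=0\).  Taking \(M=uv/w\) in the
first relation gives \(\re L(w^2/(uv))=c'\).
\item If \(h=2t\), then \(c'=2c\) and \(|c|\le1\).  If \(h>2t\), then
\(c'=c\).
\item If \(2t<h<3t\), then \(L(u^2v)=0\).
\end{itemize}

\begin{table}[ht]
\centering
\small
\begin{tabular}{@{}lll@{}}
\toprule
 &\((\alpha,\beta,\kappa)\)&Upper bound for \(\en R\)\\
\midrule
\(R_1\)&\((0.08,0.36,0.20)\)&\(0.3808+0.016a+0.456y-0.4c+0.04c'\)\\
\(R_2\)&\((0.11,0.41,0.14)\)&\(0.5304-0.0744a+0.3256y-0.28c+0.0196c'\)\\
\(R_3\)&\((0.11,0.40,0.09)\)&\(0.5965-0.1282a+0.2918y-0.18c+0.0081c'\)\\
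\midrule
 &Range&Polynomial and value\\
\midrule
\(T_1\)&\(t<h<2t\)&\(1-0.15u-0.4w/v-0.3w-0.3wu+0.2w^2/v\)\\
 &&\(\en{T_1}=0.7675-0.015a-0.34y-0.03c'\)\\[3pt]
\(T_2\)&\(2t<h<3t\)&\(1+0.1w/(uv)-0.3w/v-0.25w-0.4wu\)\\
 &&\(\en{T_2}=0.6725+0.07a-0.225y+0.195c\)\\[3pt]
\(T_3\)&\(h>3t\)&\(1-0.28w/v-0.27w-0.46wu\)\\
 &&\(\en{T_3}=0.6329+0.1242a-0.2044y+0.1288c\)\\[3pt]
\(T_4\)&\(h\ge2t\)&\(1-0.28w/v-0.21w-0.46wu\)\\
 &&\(\en{T_4}=0.6641+0.0966a-0.2212y+0.1288c\)\\
\bottomrule
\end{tabular}
\caption{Test polynomials for equal gaps.}
\label{tab:tests}
\end{table}

In the respective ranges, the entries of the table combine to give
\begin{align*}
 \tfrac92Z(R_1,T_1)&\le4.2124-0.012a+0.008y,\\
 \tfrac92Z(R_2,T_2)&\le4.2812+0.0568a+0.0768y-0.0012c,\\
 \tfrac92Z(R_3,T_3)&\le4.3211+0.1122a+0.0578y-0.0005c,\\
 \tfrac92Z(R_3,T_4)&\le4.4459+0.0018a-0.0094y-0.0248c+0.0243c'.
\end{align*}
In the last line, the final two terms contribute at most \(0.0238\), both for
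\(h=2t\) and for \(h>2t\).  That line is therefore at most \(4.4865\).
Bounding \(a,y,c\) in the other three lines, we obtain
\begin{equation}\label{eq:Z-bounds}
 \begin{aligned}
 Z(R_1,T_1)&\le0.943&&(t<h<2t),\\
 Z(R_2,T_2)&\le0.952+0.03r&&(2t<h<3t),\\
 Z(R_3,T_3)&\le0.9605+0.038r&&(h>3t),\\
 Z(R_3,T_4)&<1&&(h\ge2t).
 \end{aligned}
\end{equation}

\subsection{Completion of the determinant bound}

\begin{proposition}\label{prop:equal}
If \(t'=t\), then \(\Lambda\le\log2\).
\end{proposition}

\begin{proof}
Lemma~\ref{lem:endpoint} and the first and last lines of \eqref{eq:Z-bounds}
show that \(E_p\le1\) in every case.  This settles \(t=1\).  Assume \(t>1\),
so that \(h\) is not a multiple of \(t\).

\smallskip
\noindent\emph{The range \(t<h<2t\).}
Here \(4p>12t\), and \eqref{eq:crude} gives
\(\Lambda\le t\log(2\cdot0.943^{12})<0\).

\smallskip
\noindent\emph{A joint estimate for \(h>2t\).}
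Let \(Z=Z(R,T)\).  With \(x=0.645\), the recursion gives
\(16E_p\le11.36\en R+6.6564E_s\).  Hence
\[
 16E_p+0.916E_s\le11.36\en R+15.1448\en T\le17.04Z.
\]
By the arithmetic--geometric mean inequality,
\(0.916E_sE_p^{16}\le(17.04Z/17)^{17}\), and so
\[
 \log E_s+16\log E_p\le0.128+17\log Z.
\]
Suppose that \(h>kt\), where \(k\in\{2,3\}\).  Then \(4p>(4k+8)t\).  Apply
Lemma~\ref{lem:gain} with \(j=t\), and use \(\log\frac32<0.406\) and
\(\log E_p\le\log Z\le Z-1\).  This gives
\begin{equation}\label{eq:joint}
 \frac\Lambda t\le0.534-\Bigl(\frac{k-1}4+\frac1{12}\Bigr)r^2+(4k+9)(Z-1).
\end{equation}

\smallskip
\noindent\emph{The range \(2t<h<3t\).}
Take \(k=2\) and \(Z=Z(R_2,T_2)\) in \eqref{eq:joint}.  Then
\[
 \frac\Lambda t\le-0.282+0.51r-\frac{r^2}3\le-0.282+0.196<0.
\]

\smallskip
\noindent\emph{The range \(h>3t\).}
Take \(k=3\) and \(Z=Z(R_3,T_3)\).  Then
\[
 \frac\Lambda t\le-0.2955+0.798r-\frac{7r^2}{12}\le-0.2955+0.273<0.\qedhere
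\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:det} and~\ref{thm:third}]
Propositions~\ref{prop:unequal} and~\ref{prop:equal} prove \eqref{eq:goal},
and hence Theorem~\ref{thm:det}.  Theorem~\ref{thm:third} follows by
Corollary~\ref{cor:third}.
\end{proof}

\section{From the density bound to the classification}\label{sec:induction}

A packing can now be shortened at either end.  We may delete its densest
member, or add its sparsest member to the holes.  The two shorter packings
together determine all the densities.

\subsection{The densities}

Since \(\eps+\sum_i\rho_i=1\), the conclusion \eqref{eq:main} is equivalent
to
\begin{equation}\label{eq:ratios}
 \eps=(1-1/d)\rho_1,\qquad \rho_{i+1}=2\rho_i\quad(1\le i<m).
\end{equation}

\begin{proposition}\label{prop:densities}
Every packing with admissible densities satisfies \eqref{eq:ratios} for some
integer \(d\ge1\).
\end{proposition}

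\begin{proof}
The densities are rational by Lemma~\ref{lem:rational}.  We use induction on
\(m\).  The case \(m=2\) is Lemma~\ref{lem:pair}(ii).  If \(m=3\) and
\(\eps=0\), the packing is periodic and hence a partition.  Its densities are
then \(1/7,2/7,4/7\) by the three-sequence case of Fraenkel's conjecture
(see~\cite{Tijdeman2000}).

In all other cases, Theorem~\ref{thm:third} gives \(\rho_m\ge1/3\), and
Lemma~\ref{lem:deletion} produces a packing of \(m-1\) sets with admissible
densities.  Deletion preserves ratios of densities.  By induction,
\(\eps=(1-1/d)\rho_1\) for some \(d\), and \(\rho_{i+1}=2\rho_i\) for
\(i\le m-2\).

In particular \(0<\eps+\rho_1<\rho_2\).  The packing \(B_2,\ldots,B_m\)
therefore has admissible densities as well.  A second use of the induction
hypothesis gives \(\rho_m=2\rho_{m-1}\).
\end{proof}

\subsection{Existence and uniqueness}

The examples arise by deleting one residue class from a partition into
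arithmetic progressions.  Brauner, Crama, Delaporte, Jost, and
Libralesso~\cite{BraunerEtAl2019} used this operation to construct balanced
words.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Proposition~\ref{prop:densities}, only the last assertion remains.

\smallskip
\noindent\emph{Existence.}
Put \(N=2^md\) and \(\theta=1-1/N\).  The map
\(n\mapsto\lfloor\theta n\rfloor=n-\lceil n/N\rceil\) is injective on the
integers not divisible by \(N\).  The classes \(2^{j-1}\pmod{2^j}\), for
\(1\le j\le m\), are disjoint and contain no multiple of \(N\).  Their images
\(S(2^j\theta,2^{j-1}\theta)\) are therefore disjoint, and they have the
densities \(2^{m-j}d/(N-1)\).

\smallskip
\noindent\emph{Uniqueness for two sets.}
Let \(m=2\) and \(q=4d-1\).  By \eqref{eq:arc}, there are arcs \(I_1,I_2\) of
\(d\) and \(2d\) consecutive residues modulo \(q\) such that
\(B_1=\{x:dx\in I_1\}\) and \(B_2=\{x:2dx\in I_2\}\).  Since \(d\) is a unit
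modulo \(q\), we may translate so that \(I_1=\{0,\ldots,d-1\}\).  Then
\(I_2\) avoids \(0,2,\ldots,2d-2\), which forces
\(I_2=\{2d-1,\ldots,4d-2\}\).

\smallskip
\noindent\emph{Uniqueness in general.}
Let \(m\ge3\), and take two packings with the densities \eqref{eq:main}.  By
the two-set case, with parameter \(2^{m-2}d\), we may assume that they share
\(B_{m-1}\) and \(B_m\).  Delete \(B_m\) from both, using the same
renumbering.  The resulting packings have parameters \((m-1,d)\), so by
induction they differ by a translation.  This translation fixes the image of
\(B_{m-1}\), whose density \(2^{m-2}d/(2^{m-1}d-1)\) is in lowest terms.  It
is therefore a translation by a multiple of \(2^{m-1}d-1\), and it fixes
every member.  Hence the two original packings coincide.
\end{proof}

\subsection{The corollary for words}

\begin{proof}[Proof of Corollary~\ref{cor:words}]
By \cite[Lemma~8.5]{TanZhang2026}, the positions of a balanced letter of
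density \(\rho\in(0,1)\) in a one-sided word agree, from some point on, with
a Beatty set of density \(\rho\).  Apply this to the letters \(1,\ldots,m\).
By Lemma~\ref{lem:rational} the resulting sets form a packing, and
Theorem~\ref{thm:main} gives \eqref{eq:main}.  Since \(\eps>0\), we have
\(d\ge2\).

Conversely, take the packing with parameters \((m,d)\).  Label the
nonnegative elements of \(B_i\) by \(i\) and the nonnegative holes by \(0\).
An interval of \(n\) integers contains \(\lfloor n\rho_i\rfloor\) or
\(\lceil n\rho_i\rceil\) elements of \(B_i\), so the letters \(1,\ldots,m\)
are balanced.
\end{proof}

\section{Concluding remarks}

The holes enter Theorem~\ref{thm:det} only through their number and the
symmetry of the polynomial \(Q\).  This is why no assumption on their
positions is needed.  The members \(B_3,\ldots,B_m\) contribute no moment of
degree at most \(p_2\), which is why the same few test polynomials work for
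every \(m\).

Two questions are not settled here.  We have not classified the packings on
the boundary \(\eps=\rho_1\), where irrational families appear.  Our proof
also depends on disjointness, and it does not address the conjecture of
Graham and O'Bryant~\cite{GrahamOBryant2005} on exact multiple covers.

\end{document}
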